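\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\RR{{\mathbb R}}
\def\SP{{\mathbb S}}
\def\cT{\mathcal{T}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\cA{\mathcal{A}}
\def\uu{\underline{u}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Boundary estimates for degenerate fully nonlinear Yamabe problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem for fully nonlinear Yamabe equations on a compact Riemannian manifold with arbitrary smooth boundary. We prove a second derivative estimate up to the boundary which depends neither on a positive lower bound for the right hand side nor on the structure of the curvature function and its cone. Given a subsolution with a mild strictness property on the boundary, we obtain a solution which is $C^{1,1}$ up to the boundary, for nonnegative right hand sides and for concave curvature functions that need not be smooth or strictly elliptic. This extends a theorem of Dong, Li and Nguyen. We show that the regularity is optimal, and we answer one of their questions in the negative.
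\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M^n,g)$ is a smooth compact connected Riemannian manifold with $n\geq3$ and with smooth boundary $\partial M\neq\emptyset$. Write
\[
A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{\mathrm R_g}{2(n-1)}\,g\Big)
\]
for its Schouten tensor. The Schouten tensor of the conformal metric $e^{-2u}g$ is
\[
W[u]=\nabla^2u+du\otimes du-\frac12|\nabla u|^2g+A_g .
\]
Fully nonlinear Yamabe problems ask for a conformal metric on which a symmetric function of the eigenvalues of this tensor takes given values. See \cite{CGY,GW,LL,V} for closed manifolds, and \cite{JLL} for the case in which the mean curvature of the boundary is prescribed. We are concerned with prescribing the metric on the boundary.

We work in the framework of Caffarelli, Nirenberg and Spruck \cite{CNS}. Let $\sigma_k$ be the $k$-th elementary symmetric function, $\Gamma_k=\{\lambda\in\RR^n:\sigma_1(\lambda),\dots,\sigma_k(\lambda)>0\}$ and $e=(1,\dots,1)$. By a \emph{pair} $(f,\Gamma)$ we mean an open convex symmetric cone $\Gamma$ with vertex $0$ and $\Gamma_n\subset\Gamma\subset\Gamma_1$, together with a symmetric function $f\in C^0(\bar\Gamma)$. The usual conditions on a pair are
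\begin{align}
&f>0\text{ in }\Gamma,\quad f=0\text{ on }\partial\Gamma;\tag{f1}\label{f1}\\
&f\in C^\infty(\Gamma)\text{ and }\partial_if>0\text{ in }\Gamma\text{ for all }i;\tag{f2}\label{f2}\\
&f\text{ is concave};\tag{f3}\label{f3}\\
&f(s\lambda)=sf(\lambda)\text{ for }s>0.\tag{f4}\label{f4}
\end{align}
All four hold for $(\sigma_k^{1/k},\Gamma_k)$. All but \eqref{f2} hold for the least eigenvalue of the Schouten tensor, $f=\min_i\lambda_i$, and for that of the Ricci tensor, $f=(n-2)\min_i\lambda_i+\sigma_1(\lambda)$.

For a symmetric $2$-tensor $B$ with eigenvalues $\lambda(B)$ relative to $g$, put $F(B)=f(\lambda(B))$ if $\lambda(B)\in\bar\Gamma$, and $F(B)=-\infty$ otherwise. The Dirichlet problem reads
\begin{equation}\label{eqn}
F(W[u])=\psi(x,u)\ \text{ in }M,\qquad u=\varphi\ \text{ on }\partial M .
\end{equation}
The choice $\psi=K(x)e^{-2z}$ prescribes the value $K$ for the curvature function of $e^{-2u}g$, and $\psi\equiv0$ gives the degenerate equation $\lambda(W[u])\in\partial\Gamma$. A function $u\in C^2(M)$ is \emph{admissible} if $\lambda(W[u])\in\Gamma$ on $M$. A \emph{subsolution} is a function $\uu\in C^2(M)$ with $F(W[\uu])\geq\psi(x,\uu)$ in $M$ and $\uu=\varphi$ on $\partial M$. A $C^{1,1}$ solution is required to satisfy the equation almost everywhere.

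For $\psi>0$, and in the presence of a subsolution, problem \eqref{eqn} was treated by Schn\"urer \cite{Sch}, Guan \cite{Guan07} and Guan and Jiao \cite{GJ}; see also Jiang and Trudinger \cite{JT}. Li and Nguyen \cite[Theorem 4.1]{LN} found, for general pairs, solutions that are smooth inside and Lipschitz up to the boundary, and used them to approximate the degenerate equation. They worked with the family
\[
f_t(\lambda)=f\big(t\lambda+(1-t)\sigma_1(\lambda)e\big),\qquad 0\leq t\leq1 .
\]
The work closest to ours is that of Dong, Li and Nguyen \cite[Theorem 1.1]{DLN}. They assume \eqref{f1}--\eqref{f4}, that $\varphi$ and $\psi$ are smooth with $\psi>0$ and $\psi_z\leq0$, and that there is a subsolution $\uu\in C^4(M)$. They prove that the problem for each $f_t$ has a solution in $C^\infty(M)$ above $\uu$, with a $C^2(M)$ bound uniform in $t$.

The double normal estimate in \cite{DLN} follows the line of \cite{CNS,Tr}, in which the tangential eigenvalues are kept away from the boundary of the projected cone. This uses the positivity of $\psi$ and the type of $f$ and $\Gamma$. The uniformity in $t$ rests on a special property of $f_t$, and the case of other families is left open there.

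We remove these restrictions. Let $r$ be the distance to $\partial M$. We ask of $\uu$ that
\begin{equation}\tag{S}\label{S}
\text{for each }x\in\partial M\text{ there is }R>0\text{ with }\ F\big(W[\uu]+R\,dr\otimes dr\big)(x)>\psi(x,\varphi(x)).
\end{equation}
This holds for a subsolution which is strict on $\partial M$. Under \eqref{f2} it holds for every subsolution with $\lambda(W[\uu])\in\Gamma$ on $\partial M$, so \emph{it is automatic in the setting of \cite{DLN}}. Let $\psi\geq0$. By continuity, compactness and the monotonicity of $F$, \eqref{S} implies that for all small $\theta>0$
\begin{equation}\tag{S$_\theta$}\label{St}
F\big(W[\uu]+\theta^{-1}dr\otimes dr-\theta g\big)>\psi(x,\uu)\quad\text{in }\{r\leq\theta\}.
\end{equation}
We always take $\theta\leq r_0$, where $r_0=r_0(M,g)\leq1$ is the collar width fixed in Subsection \ref{sscollar}.

\begin{theorem}\label{thm}
Let the pair $(f,\Gamma)$ satisfy \eqref{f1}, \eqref{f3} and \eqref{f4}. Let $0\leq\psi\in C^{1,1}_{\rm loc}(M\times\RR)$ and $\varphi\in C^{3,1}(\partial M)$. Suppose that \eqref{eqn} has a subsolution $\uu\in C^2(M)$ satisfying \eqref{S}, and fix $\theta$ for which \eqref{St} holds. Then \eqref{eqn} has a solution $u\in C^{1,1}(M)$ with $u\geq\uu$ and
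\[
\|u\|_{C^{1,1}(M)}\leq C .
\]
The constant $C$ depends only on $(M,g)$, $\theta$, a positive lower bound for $f(e)$, and upper bounds for
\[
\|\uu\|_{C^1(M)},\qquad\|\varphi\|_{C^{3,1}(\partial M)},\qquad\|\psi\|_{C^{1,1}(M\times[-m,m])},
\]
where $m$ is determined by $(M,g)$ and $\|\uu\|_{C^0(M)}$. If in addition \eqref{f2} holds, $\psi>0$, and $\psi$ and $\varphi$ are smooth, then $u$ can be taken in $C^\infty(M)$.
\end{theorem}

Since $f_t\geq f$ on $\Gamma$, the same $\uu$ and $\theta$ serve for all $t\in[0,1]$. Thus Theorem \ref{thm} contains \cite[Theorem 1.1]{DLN}, with no sign condition on $\psi_z$ and with a subsolution of class $C^2$. Its main new feature is that $\psi$ may vanish, in the interior or on the boundary. For instance, if $\lambda(A_g)\in\Gamma$ on $M$, we may take $\uu=0$. We get a conformal metric, $C^{1,1}$ up to the boundary and equal to $g$ there, whose Schouten eigenvalues lie on $\partial\Gamma$ almost everywhere.

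We know of no earlier second derivative bound up to the boundary for the degenerate problem with general $\Gamma$ and $\partial M$. For degenerate Hessian equations, such bounds were proved in suitably convex Euclidean domains by Krylov \cite{Kr89} and by Ivochkina, Trudinger and Wang \cite{ITW}, and for the homogeneous Monge--Amp\`ere equation in nonconvex domains by Guan \cite{Guan98}. On manifolds, Yuan obtained them under conditions on the boundary \cite{Y1,Y2}, or when $(0,\dots,0,1)\in\Gamma$ \cite{Y3}. The general theory of Pidaparthy and Rubinstein \cite{PR} concerns nondegenerate equations in $\RR^n$.

Theorem \ref{thm} is deduced by degree theory and approximation from the following estimate, in which $\uu$ need not be a subsolution.

\begin{proposition}\label{prop}
Let $(f,\Gamma)$ satisfy \eqref{f1}--\eqref{f4}, and let $0\leq\psi\in C^2(M\times\RR)$ and $\varphi\in C^4(\partial M)$. Let $\uu\in C^2(M)$ equal $\varphi$ on $\partial M$ and satisfy \eqref{St}. Then every admissible solution $u\in C^4(M)$ of \eqref{eqn} with $u\geq\uu$ satisfies
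\[
\|u\|_{C^2(M)}\leq C,
\]
where $C$ depends only on the quantities listed in Theorem \ref{thm}. The same holds if $A_g$ is replaced by $A_g+\epsilon g$ in the definition of $W$, with $C$ independent of $\epsilon\in[0,1]$.
\end{proposition}

This settles the matter of other families. Suppose that $\uu$ satisfies \eqref{St} for $(f,\Gamma)$. Let $(\tilde f_t,\tilde\Gamma_t)$ be any pairs satisfying \eqref{f1}--\eqref{f4} such that each compact subset of $\Gamma$ lies in $\tilde\Gamma_t$ for $t$ near $1$, and $\tilde f_t\to f$ uniformly on it as $t\to1$. Then \eqref{St} holds for $\tilde f_t$ with the same $\theta$ when $t$ is near $1$. So the solutions above $\uu$ are bounded in $C^2(M)$ uniformly for such $t$.

We now outline the proof of Proposition \ref{prop}. We never solve the equation for the double normal derivative. We first prove a one-sided bound for a third derivative: the function $\partial_ru|_{\partial M}$ is uniformly semiconcave. It can therefore be touched from above by functions bounded in $C^2$, and a barrier argument for $\partial_ru$ then bounds $\partial_r^2u$. This two-step scheme is due to Krylov \cite{Kr89}, and we follow the view of it given in \cite{ITW}.

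In those works the equation is differentiated along Euclidean motions which osculate the boundary. A manifold has no such motions in general. We instead maximize over all tangential directions in a collar, and at the maximum point we differentiate along a field which is exactly tangential and satisfies the Killing equation at that one point. No third derivatives of $u$ occur in the resulting curvature errors. The errors are absorbed by the good term coming from $-\frac12|\nabla u|^2g$ and, as in \cite{Guan14,DLN}, by the square of the tangential gradient.

Two examples complement the theorem. The first shows that $C^{1,1}$ cannot be improved to $C^2$, even under \eqref{f1}--\eqref{f4}.

\begin{example}\label{Ex1}
For every $n\geq3$ there are a real analytic $(M^n,g)$ and a locally constant $\varphi$ with the following property. Problem \eqref{eqn} with $(f,\Gamma)=(\sigma_n^{1/n},\Gamma_n)$ and $\psi\equiv0$ has a smooth admissible subsolution, but no solution in $C^0(M)\cap C^2(M\setminus\partial M)$.
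\end{example}

For the second, let $2\leq k\leq n$ and consider, on the round cylinder $M_\ell=[-\ell,\ell]\times\SP^{n-1}$, the problem
\begin{equation}\label{cyl}
\sigma_k(\lambda(W[u]))=\frac{n}{k2^k}\binom{n-1}{k-1}e^{-2ku},\quad\lambda(W[u])\in\Gamma_k,\qquad u|_{\partial M_\ell}=c .
\end{equation}
For every $c$, \cite[Example 1.3]{DLN} provides $\ell=\ell(c)$ and a solution $u_*\in C^1(M_\ell)\setminus C^2(M_\ell)$ which is smooth in the interior. Question 1.5 of \cite{DLN} asks whether, for smooth data with $\psi>0$, each $C^1$ viscosity solution is a uniform limit of $C^2(M)$ solutions. For solutions of the same Dirichlet problem, the answer is no.

\begin{example}\label{Ex2}
If $e^{-2kc}\geq200k$ and $\ell=\ell(c)$, then \eqref{cyl} has no subsolution in $C^2(M_\ell)$, and in particular no solution in $C^2(M_\ell)$.
\end{example}

Hence the subsolution in Theorem \ref{thm} cannot be taken merely in $C^1(M)\cap C^\infty(M\setminus\partial M)$ if one wants a smooth solution. We do not settle Question 1.4 of \cite{DLN}, which concerns $C^2$ bounds for solutions that do not lie above a common subsolution.

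Section \ref{Sec2} contains an approximation lemma for $(f,\Gamma)$, the gradient and interior estimates, and two auxiliary functions. The boundary estimates are in Section \ref{Sec3}. Theorem \ref{thm} is proved in Section \ref{Sec4}, and the examples are treated in Section \ref{Sec5}.

\section{Notation and preliminary estimates}\label{Sec2}

Dividing $f$ and $\psi$ by $f(e)$, we assume in Sections \ref{Sec2}--\ref{Sec4} that $f(e)=1$.

\subsection{Approximation of $(f,\Gamma)$}

Assume \eqref{f1}, \eqref{f3} and \eqref{f4}. Then $f$ is superadditive on $\bar\Gamma$. Since ordered eigenvalues depend monotonically on the tensor,
\begin{equation}\label{mono}
F(B')\geq F(B)+s\qquad\text{whenever }B'\geq B+sg,\ s\geq0 .
\end{equation}
Let $\cA=\{a\in\RR^n:a\cdot\lambda\geq f(\lambda)\text{ for all }\lambda\in\bar\Gamma\}$. This is a convex symmetric subset of $\bar\Gamma_n$. Extended by $-\infty$ outside $\bar\Gamma$, the function $f$ is upper semicontinuous, concave and homogeneous. By duality \cite[Section 13]{Ro},
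\begin{equation}\label{dual}
F(B)=\inf_{a\in\cA}a\cdot\lambda(B)\qquad\text{for every }B .
\end{equation}

\begin{lemma}\label{approx}
There are pairs $(f^{(j)},\Gamma^{(j)})$ satisfying \eqref{f1}--\eqref{f4}, finite sets $\cA_1\subset\cA_2\subset\cdots$ whose union is dense in $\cA$, and numbers $c_j\to1$, such that $F^{(j)}\geq F$ and
\begin{equation}\label{upperj}
f^{(j)}(\lambda)\leq c_j\,a\cdot\lambda\qquad\text{for }\lambda\in\Gamma^{(j)},\ a\in\cA_j .
\end{equation}
\end{lemma}

\begin{proof}
A supergradient $a$ of $f$ at $e$ lies in $\cA$ and has $a\cdot e=1$. Averaging it over permutations gives $e/n\in\cA$. Choose increasing finite symmetric sets $\cA_j\subset\cA$ which contain $e/n$ and have dense union. Let $N_j$ be the cardinality of $\cA_j$, and choose $p_j\geq1$ with $c_j:=N_j^{1/p_j}\to1$. Define
\[
\Gamma^{(j)}=\{\lambda:a\cdot\lambda>0\text{ for all }a\in\cA_j\},\qquad
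f^{(j)}(\lambda)=\Big(\frac1{N_j}\sum_{a\in\cA_j}(a\cdot\lambda)^{-p_j}\Big)^{-1/p_j}.
\]
Then $\Gamma\subset\Gamma^{(j)}\subset\Gamma_1$ and
\[
\min_{a\in\cA_j}a\cdot\lambda\leq f^{(j)}(\lambda)\leq c_j\min_{a\in\cA_j}a\cdot\lambda .
\]
This gives \eqref{f1}, \eqref{upperj} and $F^{(j)}\geq F$. Power means with negative exponent are concave and homogeneous, so \eqref{f3} and \eqref{f4} hold. Finally, \eqref{f2} holds because $\cA_j\subset\bar\Gamma_n$ and $e/n\in\cA_j$.
\end{proof}

\subsection{Gradient and interior estimates}

From here to the end of Section \ref{Sec3}, the hypotheses of Proposition \ref{prop} are in force and $A=A_g+\epsilon g$ replaces $A_g$ in $W$. The letters $C$ and $c$, and the symbol $O(\cdot)$, refer to positive constants depending only on the quantities listed in Theorem \ref{thm}. Repeated indices are summed.

On tensors with eigenvalues in $\Gamma$, the function $F$ is smooth and concave \cite{CNS}. Write $W=W[u]$. In an orthonormal frame, let $F^{ij}=\frac{\partial F}{\partial W_{ij}}(W)$. This matrix is positive definite and commutes with $W$. Put
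\[
\cT=\sum_iF^{ii},\qquad\cS=\Big(\sum_{i,k}(F^{ij}W_{jk})^2\Big)^{1/2}.
\]
Concavity and homogeneity give
\begin{equation}\label{basic}
F^{ij}W_{ij}=\psi(x,u),\qquad F^{ij}B_{ij}\geq F(B)\ \text{ for all }B,\qquad\cT\geq F(g)=1 .
\end{equation}
The linearization of $F(W[\cdot])$ at $u$ is
\[
\cL w=F^{ij}\nabla_{ij}w+2F^{ij}\nabla_iu\nabla_jw-\cT\langle\nabla u,\nabla w\rangle .
\]
It satisfies $\cL(w_1w_2)=w_1\cL w_2+w_2\cL w_1+2F^{ij}\nabla_iw_1\nabla_jw_2$.

Lemmas \ref{C1} and \ref{interior} below are of a known type; see \cite{Chen,Guan07,GW}. We prove them because we need to know that the constants do not depend on $(f,\Gamma)$.

\begin{lemma}\label{C1}
There is $m_0=m_0(M,g)$ such that $u\leq\max\varphi+m_0$. Moreover $|\nabla u|\leq C$ in $M$.
\end{lemma}

\begin{proof}
Since $\operatorname{tr}W>0$, the function $w=e^{-\frac{n-2}2u}$ satisfies
\[
\Delta w\leq\tfrac{n-2}2(\operatorname{tr}A)\,w\leq c_0w
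\]
for some $c_0=c_0(M,g)\geq0$. Let $V$ and $V_1$ solve $\Delta V=c_0V$ with boundary values $e^{-\frac{n-2}2\varphi}$ and $1$ respectively. By the maximum principle,
\[
w\geq V\geq e^{-\frac{n-2}2\max\varphi}\,V_1>0 .
\]
This is the first assertion, and it fixes the number $m$. Also $\uu\leq u\leq-\frac2{n-2}\log V$, with equalities on $\partial M$. As $\|V\|_{C^1}\leq C$, we get $|\nabla u|\leq C$ on $\partial M$.

Differentiate the equation covariantly, multiply by $2\nabla u$ and commute derivatives. The result is
\begin{equation}\label{Lgrad}
\cL|\nabla u|^2\geq2F^{ij}\nabla_{ik}u\nabla_{jk}u-C\cT(1+|\nabla u|^2).
\end{equation}
From \eqref{basic} we also find
\[
\cL e^{-u}=e^{-u}\Big(\frac12\cT|\nabla u|^2-\psi+F^{ij}A_{ij}\Big)\geq\cT(c|\nabla u|^2-C).
\]
For a large constant $N$, therefore, $\cL(|\nabla u|^2+Ne^{-u})\geq\cT(|\nabla u|^2-C)$. The gradient bound follows on considering a maximum point of $|\nabla u|^2+Ne^{-u}$.
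\end{proof}

Call coordinates $x^1,\dots,x^n$ near an interior point $p$ \emph{controlled} if $g_{ij}(p)=\delta_{ij}$ and the derivatives of $g_{ij}$ at $p$ up to order four are bounded in terms of $(M,g)$. Subscripts on $u$ denote partial derivatives.

\begin{lemma}\label{diff}
In controlled coordinates, the following hold at $p$.
\begin{itemize}
\item[(i)] If the coefficients of a vector field $Y$ and their first two derivatives are $O(1)$ at $p$, then $|\cL(Yu)|\leq C(\cT+\cS)$.
\item[(ii)] If $\partial_1g_{ij}(p)=0$ for all $i,j$, then
\[
\cL u_{11}\geq\frac12\cT|\nabla u_1|^2-2F^{ij}u_{1i}u_{1j}-C(\cT+\cS).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $\gamma=(g_{ij})^{-1/2}$. Near $p$, the matrix $\gamma W\gamma$ represents $W$ in an orthonormal frame, where
\[
W_{ij}=u_{ij}-\Gamma^k_{ij}u_k+u_iu_j-\frac12g^{kl}u_ku_l\,g_{ij}+A_{ij}.
\]
Thus $f(\lambda(\gamma W\gamma))=\psi(x,u)$, with the eigenvalues now those of a matrix. Differentiating once gives, at $p$,
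\[
F^{ij}\partial_kW_{ij}+2F^{ij}W_{jl}\,\partial_k\gamma_{li}=O(1).
\]
The first term is $\cL u_k+O(\cT)$ and the second is $O(\cS)$. So $\cL u_k=O(\cT+\cS)$. Now
\[
\cL(Yu)=Y^k\cL u_k+u_k\cL Y^k+2F^{ij}\partial_iY^k\,u_{jk},
\]
and $u_{jk}=W_{jk}+O(1)$. This proves (i).

In (ii) we have $\partial_1\gamma(p)=0$. Differentiating twice in $x^1$ and using the concavity of $F$, we obtain
\[
F^{ij}\partial_{11}W_{ij}+2F^{ij}W_{jl}\,\partial_{11}\gamma_{li}\geq\partial_{11}\big(\psi(x,u)\big)\geq-C(1+|u_{11}|).
\]
The second term on the left is $O(\cS)$. The first equals
\[
\cL u_{11}+2F^{ij}u_{1i}u_{1j}-\cT|\nabla u_1|^2-2F^{ij}\partial_1\Gamma_{ij}^k\,u_{1k}+O(\cT).
\]
Since $\cT\geq1$ and $C|\nabla u_1|\leq\frac12|\nabla u_1|^2+\frac12C^2$, (ii) follows.
\end{proof}

\begin{lemma}\label{interior}
For each $\delta>0$ we have $|\nabla^2u|\leq C_\delta$ in $\{r\geq\delta\}$, where $C_\delta$ depends also on $\delta$. Moreover,
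\[
\sup_M|\nabla^2u|\leq C\Big(1+\sup_{\partial M}|\nabla^2u|\Big).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the largest eigenvalue of $\nabla^2u$, and $H=\mu+|\nabla u|^2$. Since $\Delta u\geq-C$, we have $|\nabla^2u|\leq C(1+\max\{\mu,0\})$. It is thus enough to bound $H$ from above.

Let $0\leq\eta\leq1$ be smooth, and suppose that $\eta^2H$ has a positive maximum at an interior point $p$ with $\mu(p)\geq1$. Take normal coordinates at $p$ with $u_{11}(p)=\mu(p)$. The function
\[
\tilde H=g_{11}^{-1}(u_{11}-\Gamma_{11}^ku_k)+|\nabla u|^2
\]
is at most $H$, with equality at $p$. At $p$ we have $\nabla g_{11}=0$ and $\cS\leq C\cT\mu$. Lemma \ref{diff} and \eqref{Lgrad} give
\[
\cL\tilde H\geq\cT\Big(\frac12\mu^2-C\mu\Big)\geq\cT\Big(\frac14H^2-C\Big),
\]
because the first term on the right of \eqref{Lgrad} dominates $2F^{ij}u_{1i}u_{1j}$. Using $\eta\nabla\tilde H=-2H\nabla\eta$ at $p$, we get
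\[
0\geq\cL(\eta^2\tilde H)\geq\cT\Big(\frac14\eta^2H^2-C_\eta H-C\Big),
\]
where $C_\eta$ depends also on $\|\eta\|_{C^2}$. Hence $\eta^2H\leq C_\eta$. For the first assertion, take $\eta=0$ on $\partial M$ and $\eta=1$ in $\{r\geq\delta\}$. For the second, take $\eta\equiv1$.
\end{proof}

\subsection{Two auxiliary functions near the boundary}\label{sscollar}

Let $\Omega_\delta=\{r\leq\delta\}$. Fix $r_0\leq1$ so small that the normal exponential map identifies $\Omega_{r_0}$ with $\partial M\times[0,r_0]$, and that
\[
g=dr^2+g_r,\qquad\tfrac12g_r\leq g_0\leq2g_r,
\]
where $g_r$ are metrics on $\partial M$. Functions and vector fields on $\partial M$ are extended to $\Omega_{r_0}$ independently of $r$. Set $U=u-\varphi$. Fix finitely many smooth vector fields $Z_a$ on $\partial M$ which span every tangent space, and define
\[
P=\sum_a(Z_aU)^2,\qquad E=\sum_aF^{ij}\nabla_i(Z_aU)\nabla_j(Z_aU).
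\]
Then $0\leq P\leq C$, and both $P$ and $\nabla P$ vanish on $\partial M$.

\begin{lemma}\label{LP}
In $\Omega_{r_0}$, for every unit vector $\xi$ with $dr(\xi)=0$,
\begin{equation}\label{tang}
F^{ij}W(e_i,\xi)W(e_j,\xi)\leq C(E+\cT).
\end{equation}
Moreover, $\cS\leq C(\cT+\sqrt{\cT E})$ and $\cL P\geq E-C\cT$.
\end{lemma}

\begin{proof}
The vector $\xi$ is a combination of the $Z_a$ with bounded coefficients, and $\nabla_i(Z_aU)=W(e_i,Z_a)+O(1)$. This gives \eqref{tang}.

Take an orthonormal frame with $e_n=\partial_r$, and put $Q_{ik}=F^{ij}W_{jk}$. By \eqref{tang} and the Cauchy--Schwarz inequality, $|Q_{i\alpha}|\leq C\sqrt{\cT(E+\cT)}$ for all $i$ and all $\alpha<n$. The matrix $Q$ is symmetric and has trace $\psi(x,u)$, so the remaining entries $Q_{\alpha n}$ and $Q_{nn}$ obey the same bound. This estimates $\cS$. Finally, by Lemma \ref{diff}(i),
\[
\cL P=2E+2\sum_aZ_aU\,\cL(Z_aU)\geq2E-C(\cT+\cS)\geq E-C\cT.\qedhere
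\]
\end{proof}

The next function is a variant of the barriers in \cite{Guan07,DLN}. This is the only place where \eqref{St} is used.

\begin{lemma}\label{barrier}
There is $\delta_0\in(0,\theta]$, depending only on the listed quantities, such that for $0<\delta\leq\delta_0$ the function
\[
v=1-e^{-(u-\uu)}+\theta^{-1}(2\delta r-r^2)
\]
satisfies, in $\Omega_\delta$ and with $C$ independent of $\delta$,
\[
\cL v\leq-\frac\theta8\cT,\qquad\theta^{-1}\delta r\leq v\leq Cr,\qquad|\nabla v|\leq C .
\]
\end{lemma}

\begin{proof}
Let $h=u-\uu$. Then $0\leq h\leq Cr$ and $|\nabla h|\leq C$, which gives the last two assertions. Take $e_n=\partial_r$. From the definition of $W$,
\[
\cL h=F^{ij}(W[u]-W[\uu])_{ij}+F^{ij}\nabla_ih\nabla_jh-\frac12\cT|\nabla h|^2 .
\]
By \eqref{basic} and \eqref{St}, we have $F^{ij}W[\uu]_{ij}\geq\psi(x,\uu)+\theta\cT-\theta^{-1}F^{nn}$. Also $\psi(x,u)-\psi(x,\uu)\leq C\delta\leq C\delta\cT$. Hence
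\[
\cL(1-e^{-h})=e^{-h}\big(\cL h-F^{ij}\nabla_ih\nabla_jh\big)\leq e^{-h}\big((C\delta-\theta)\cT+\theta^{-1}F^{nn}\big).
\]
For small $\delta$ we have $\frac12\leq e^{-h}\leq1$, and the right side is at most $-\frac\theta4\cT+\theta^{-1}F^{nn}$. On the other hand,
\[
\cL(2\delta r-r^2)=2(\delta-r)\cL r-2F^{nn}\leq C\delta\cT-2F^{nn}.
\]
Combining the two inequalities proves the lemma for small $\delta_0$.
\end{proof}

\section{A priori second derivative estimates on the boundary}\label{Sec3}

Let $D$ be the Levi-Civita connection of $(\partial M,g_0)$, and let
\[
b=\partial_ru|_{\partial M}.
\]
We know that $|b|\leq C$. In the next three lemmas, $e_1,\dots,e_n$ is an orthonormal frame with $e_n=\partial_r$.

\begin{lemma}\label{key}
We have $D^2b\leq Cg_0$ on $\partial M$.
\end{lemma}

\begin{lemma}\label{p1}
We have $|Db|\leq C$, and $|\nabla_{ij}u|\leq C$ on $\partial M$ for $(i,j)\neq(n,n)$.
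\end{lemma}

\begin{lemma}\label{p2}
We have $|\nabla_{nn}u|\leq C$ on $\partial M$.
\end{lemma}

Together with Lemmas \ref{C1} and \ref{interior}, the last two lemmas prove Proposition \ref{prop}. Both are consequences of the first.

\subsection{Semiconcavity of the normal derivative}

\begin{proof}[Proof of Lemma \ref{key}]
Let $\delta\leq\delta_0$ and $\Lambda,K\geq1$ be constants, to be fixed in this order. Until they are fixed, $C$ does not depend on them. For $x=(y,r)\in\Omega_\delta$ and $\xi\in T_y\partial M$ with $g_0(\xi,\xi)=1$, define
\[
G(x,\xi)=D^2U(\xi,\xi)+\Lambda P(x)-Kv(x).
\]
Here $D^2U$ is the $g_0$-Hessian of $U(\cdot,r)$ at $y$. We claim that $G\leq0$.

For $r=0$ we have $G=0$. For $r=\delta$, Lemmas \ref{interior} and \ref{barrier} give
\begin{equation}\label{inner}
G\leq C_\delta+C\Lambda-K\theta^{-1}\delta^2,
\end{equation}
which is negative for large $K$. Suppose then that $G$ has a positive maximum $G_0$ at $(p,\xi)$, where $p=(y_1,r_1)$ and $0<r_1<\delta$.

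Let $x^1,\dots,x^{n-1}$ be normal coordinates on $\partial M$ at $y_1$ \emph{for the metric $g_{r_1}$}, with $\partial_1$ parallel to $\xi$ at $y_1$. Let $x^n=r-r_1$. These coordinates are controlled. Since $g=dr^2+g_r$, they satisfy $\partial_1g_{ij}(p)=0$ for all $1\leq i,j\leq n$, so Lemma \ref{diff}(ii) applies.

Put $\rho=g_0(\partial_1,\partial_1)$. This function does not depend on $r$. The tensor $g_0-g_{r_1}$ is $O(\delta)$ in $C^1(\partial M)$, so at $p$
\begin{equation}\label{rho}
\tfrac12\leq\rho\leq2,\qquad|\nabla\rho|\leq C\delta,\qquad|\cL\rho|\leq C\cT .
\end{equation}
Near $p$, consider
\[
\Theta=D^2U(\partial_1,\partial_1)+\rho\,(\Lambda P-Kv-G_0)=\rho\,\big(G(\cdot,\rho^{-1/2}\partial_1)-G_0\big).
\]
It is nonpositive and vanishes at $p$. Hence $\cL\Theta(p)\leq0$. All that follows is evaluated at $p$.

We have $D^2U(\partial_1,\partial_1)=u_{11}-Yu-D^2\varphi(\partial_1,\partial_1)$ with $Y=D_{\partial_1}\partial_1$. The vector $\partial_1$ is tangential and $u_{1i}=W_{1i}+O(1)$. So \eqref{tang} gives $F^{ij}u_{1i}u_{1j}\leq C(E+\cT)$. By Lemma \ref{LP}, also $\cS\leq C(E+\cT)$. Using both parts of Lemma \ref{diff} and the $C^4$ bound on $\varphi$, we obtain
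\begin{equation}\label{T1}
\cL\big(D^2U(\partial_1,\partial_1)\big)\geq\frac12\cT|\nabla u_1|^2-C(E+\cT).
\end{equation}

Applying $\cL$ to the second summand of $\Theta$ produces three terms. By Lemmas \ref{LP} and \ref{barrier}, the first satisfies
\begin{equation}\label{T2}
\rho\,(\Lambda\cL P-K\cL v)\geq\frac\Lambda2E-C\Lambda\cT+\frac{\theta K}{16}\cT .
\end{equation}
For the second we use $\Theta(p)=0$:
\begin{equation}\label{T3}
(\Lambda P-Kv-G_0)\,\cL\rho=-\rho^{-1}D^2U(\partial_1,\partial_1)\,\cL\rho\geq-C\cT(1+|\nabla u_1|).
\end{equation}
For the third, note that $F^{ij}\nabla_iP\nabla_jP\leq CE$ and $|\nabla v|\leq C$. By \eqref{rho},
\begin{equation}\label{T4}
2F^{ij}\nabla_i\rho\,(\Lambda\nabla_jP-K\nabla_jv)\geq-C\delta\Lambda(E+\cT)-C\delta K\cT .
\end{equation}
We add \eqref{T1}--\eqref{T4} and absorb $C\cT|\nabla u_1|$ by means of $\frac12\cT|\nabla u_1|^2$. For some $C_1$ independent of $\delta$, $\Lambda$ and $K$, this yields
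\[
0\geq\cL\Theta\geq\Big(\Lambda\big(\tfrac12-C_1\delta\big)-C_1\Big)E+\Big(K\big(\tfrac\theta{16}-C_1\delta\big)-C_1\Lambda\Big)\cT .
\]
Fix $\delta$ with $C_1\delta\leq\theta/32$, and then $\Lambda\geq4C_1$. Finally fix $K>32C_1\Lambda/\theta$ so large that the right side of \eqref{inner} is negative. The last display is now impossible, and the claim is proved.

Since $P\geq0$, it follows that
\[
D^2U(\xi,\xi)\leq Kv\leq Cr\qquad\text{in }\Omega_\delta .
\]
The left side vanishes at $r=0$, and its $r$-derivative there is $D^2b(\xi,\xi)$. We divide by $r$ and let $r\to0$.
\end{proof}

\subsection{Tangential and mixed derivatives}

\begin{proof}[Proof of Lemma \ref{p1}]
Let $\zeta$ be a unit speed geodesic of the closed manifold $(\partial M,g_0)$. By Lemma \ref{key},
\begin{equation}\label{taylor}
b(\zeta(s))\leq b(\zeta(0))+s\,Db(\zeta'(0))+Cs^2\qquad\text{for all }s\in\RR .
\end{equation}
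Taking $s=\pm1$ and using $|b|\leq C$, we get $|Db|\leq C$. For $X,X'$ tangent to $\partial M$,
\[
\nabla^2u(X,X')=D^2\varphi(X,X')+\tfrac12b\,\partial_rg_r(X,X'),\qquad
\nabla^2u(X,\partial_r)=Xb-(\nabla_X\partial_r)\varphi .
\]
Both expressions are bounded.
\end{proof}

\subsection{The double normal derivative}

\begin{proof}[Proof of Lemma \ref{p2}]
The lower bound follows from $\Delta u\geq-C$ and Lemma \ref{p1}. For the upper bound, fix $y_0\in\partial M$. By \eqref{taylor}, in $g_0$-normal coordinates on a ball of fixed radius about $y_0$,
\[
b(y)\leq b(y_0)+Db(y_0)\cdot y+C|y|^2 .
\]
We join the right side to the constant $\max b$ by a cutoff function. Since $|Db|\leq C$, this gives $\chi\in C^\infty(\partial M)$ with
\[
\chi\geq b,\qquad\chi(y_0)=b(y_0),\qquad\|\chi\|_{C^2(\partial M)}\leq C .
\]
Take $\delta=\delta_0$ in Lemma \ref{barrier}. With new constants $\Lambda$ and $K$, set
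\[
\Phi=\partial_ru-\chi+\Lambda P-Kv\qquad\text{in }\Omega_\delta .
\]
Lemmas \ref{diff}(i), \ref{LP} and \ref{barrier} give
\[
\cL\Phi\geq-C(E+\cT)+\Lambda(E-C\cT)+\frac{\theta K}8\cT .
\]
On $\partial M$ we have $\Phi=b-\chi\leq0$, and on $\{r=\delta\}$ we have $\Phi\leq C+C\Lambda-K\theta^{-1}\delta^2$. Choose first $\Lambda$ and then $K$ large, so that $\cL\Phi>0$ in the interior of $\Omega_\delta$ and $\Phi\leq0$ on its boundary. Then $\Phi\leq0$ in $\Omega_\delta$. As $\Phi(y_0)=0$, we have $\partial_r\Phi(y_0)\leq0$. Since $\partial_r\chi=0$ and $\nabla P(y_0)=0$, this says
\[
\nabla_{nn}u(y_0)=\partial_r^2u(y_0)\leq K\partial_rv(y_0)\leq C.\qedhere
\]
\end{proof}

\section{Existence of solutions}\label{Sec4}

We begin with smooth nondegenerate data and a strict subsolution. The argument is the degree method, as in \cite{Guan07}, arranged so that the sign of $\psi_z$ plays no role.

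\begin{lemma}\label{exist}
Assume \eqref{f1}--\eqref{f4}, and let $W$ be defined with $A_g+\epsilon g$, where $\epsilon\in[0,1]$. Let $\psi>0$ and $\uu$ be smooth, with $F(W[\uu])>\psi(x,\uu)$ on $M$. Then \eqref{eqn}, with $\varphi=\uu|_{\partial M}$, has an admissible solution $u\in C^\infty(M)$ with $u\geq\uu$.
\end{lemma}

\begin{proof}
For admissible $u$ and $u'$, integrate the derivative of $F$ along the segment from $W[u']$ to $W[u]$. This gives
\begin{equation}\label{difference}
F(W[u])-F(W[u'])=L(u-u'),
\end{equation}
where $L$ is a linear uniformly elliptic operator with continuous coefficients and no zeroth order term.

Let $\underline\cL$ be the linearization of $F(W[\cdot])$ at $\uu$. Solve $\underline\cL\chi=-1$ with $\chi=0$ on $\partial M$. Then $\chi>0$ in the interior and $\partial_r\chi>0$ on $\partial M$. For small $\tau>0$, the function $u_0=\uu+\tau\chi$ is admissible and $\psi_0:=F(W[u_0])<F(W[\uu])$. For $s\in[0,1]$, consider
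\begin{equation}\label{homotopy}
F(W[u])=\psi_s(x,u):=s\psi(x,u)+(1-s)\psi_0(x),\qquad u|_{\partial M}=\varphi .
\end{equation}
The function $\uu$ is a strict subsolution of each of these problems, and satisfies \eqref{St} for all of them with a single $\theta$.

Let $u\in C^{4,\alpha}(M)$ solve \eqref{homotopy}, with $h=u-\uu\geq0$. Proposition \ref{prop} bounds $u$ in $C^2(M)$, uniformly in $s$. So $F(W[u])$ has a uniform positive lower bound $2c_*$, and $\lambda(W[u])$ stays in a fixed compact subset of $\Gamma$. The Evans--Krylov estimate up to the boundary and the Schauder estimates (\cite{Kr83}, \cite[Chapter 17]{GT}) show that $u$ is smooth and $\|h\|_{C^{4,\alpha}}<R$, with $R$ independent of $s$. By \eqref{difference},
\[
Lh<\psi_s(x,u)-\psi_s(x,\uu)\leq Ch .
\]
The strong maximum principle and Hopf's lemma give $h>0$ in the interior and $\partial_rh>0$ on $\partial M$.

In the space of $C^{4,\alpha}(M)$ functions vanishing on $\partial M$, let $\mathcal O$ be the bounded open set defined by
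\[
h>0\text{ in }M\setminus\partial M,\quad\partial_rh>0\text{ on }\partial M,\quad\|h\|_{C^{4,\alpha}}<R,\quad F(W[\uu+h])>c_*\text{ on }M .
\]
We have shown that the map $h\mapsto F(W[\uu+h])-\psi_s(x,\uu+h)$ has no zero on $\partial\mathcal O$. Its degree on $\mathcal O$, in the sense of \cite{Li89}, is therefore defined and independent of $s$. For $s=0$ the only zero is $\tau\chi\in\mathcal O$, by \eqref{difference} and the maximum principle. The linearization there has no zeroth order term, so it is invertible. The degree is thus $\pm1$, and there is a zero for $s=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $m=\|\uu\|_{C^0}+m_0+2$ and $I=[1-m,m-1]$. By mollification, choose
\begin{itemize}
\item smooth $\varphi_j\to\varphi$ in $C^3(\partial M)$ with $\|\varphi_j\|_{C^4}\leq C$;
\item smooth positive $\psi_j$ on $M\times\RR$ with $\psi_j\to\psi$ uniformly on $M\times I$ and $\|\psi_j\|_{C^2(M\times I)}\leq C$;
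\item smooth $\uu_j\to\uu$ in $C^2(M)$ with $\uu_j=\varphi_j$ on $\partial M$.
\end{itemize}
For the last item, take smooth $\tilde u_j\to\uu$ in $C^2(M)$ and add $\varphi_j-\tilde u_j|_{\partial M}$ times a fixed cutoff function of $r$. Next choose positive numbers $\epsilon_j\to0$ such that
\[
W[\uu_j]\geq W[\uu]-\tfrac13\epsilon_jg,\qquad\psi_j(x,\uu_j)\leq\psi(x,\uu)+\tfrac13\epsilon_j .
\]
With $F^{(j)}$ from Lemma \ref{approx}, \eqref{mono} gives
\[
F^{(j)}(W[\uu_j]+\epsilon_jg)\geq F(W[\uu])+\tfrac23\epsilon_j>\psi_j(x,\uu_j).
\]
In the same way, $\uu_j$ satisfies \eqref{St} for the data $F^{(j)}$, $A_g+\epsilon_jg$ and $\psi_j$, with the original $\theta$. Also $f^{(j)}(e)\geq1$. For large $j$, Lemma \ref{exist} provides smooth $u_j\geq\uu_j$ with
\[
F^{(j)}(W[u_j]+\epsilon_jg)=\psi_j(x,u_j)\ \text{ in }M,\qquad u_j=\varphi_j\ \text{ on }\partial M .
\]
By Lemma \ref{C1}, $u_j$ takes values in $I$. By Proposition \ref{prop}, $\|u_j\|_{C^2(M)}\leq C$ with $C$ independent of $j$. A subsequence converges in $C^1(M)$ to some $u$ with $u\geq\uu$, $u|_{\partial M}=\varphi$ and $\|u\|_{C^{1,1}(M)}\leq C$.

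We verify the equation at any interior point $x$ where $u$ is twice differentiable; almost every point is of this kind. In normal coordinates $y$ at $x$, let $\phi_\pm$ be the second order Taylor polynomial of $u$ plus $\pm\tau|y|^2$, where $\tau>0$.

The function $u-\phi_+$ has a strict local maximum at $x$. So $u_j-\phi_+$ has a local maximum at points $x_j\to x$, and there $W[u_j]\leq W[\phi_+]$. Arrange eigenvalues in increasing order. For $a\in\cA_i$ and $j\geq i$, \eqref{upperj} gives at $x_j$
\[
c_j\,a\cdot\lambda(W[\phi_+]+\epsilon_jg)\geq c_j\,a\cdot\lambda(W[u_j]+\epsilon_jg)\geq\psi_j(x_j,u_j(x_j)).
\]
Let $j\to\infty$ and then $\tau\to0$. By the density of $\bigcup\cA_i$ and \eqref{dual}, we get $F(W[u])\geq\psi(x,u)$ at $x$.

Suppose that this inequality is strict. Then $\lambda(W[u](x))$ lies in $\Gamma$, where $f$ is continuous. So $F(W[\phi_-])>\psi(x,u)$ at $x$ for small $\tau$. At local minimum points $x_j\to x$ of $u_j-\phi_-$ we have
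\[
\psi_j(x_j,u_j(x_j))=F^{(j)}(W[u_j]+\epsilon_jg)\geq F(W[\phi_-]).
\]
Letting $j\to\infty$ gives a contradiction. Thus $u$ solves \eqref{eqn}.

Finally, assume that \eqref{f2} holds and that $\varphi$ and $\psi>0$ are smooth. Repeat the construction with $F^{(j)}=F$, $\varphi_j=\varphi$ and $\psi_j=\psi$. The eigenvalues of $W[u_j]+\epsilon_jg$ then stay in a fixed compact subset of $\Gamma$. By the Evans--Krylov and Schauder estimates, $u_j$ is bounded in every $C^k(M)$. The limit $u$ is therefore a smooth solution.
\end{proof}

\section{Two examples of limited regularity}\label{Sec5}

In this section $W$ is again defined with $A_g$, and dots denote derivatives in $s$.

\begin{proof}[Proof of Example \ref{Ex1}]
Let $s$ be the distance from a pole of the round sphere $\SP^{n-1}$. Near the pole, let $a=a(s)$ be the rotationally symmetric solution of $\Delta a=-\frac{n-1}2a$ with $a(0)=1$. On the product of a small ball about the pole with a circle, put
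\[
g=g_{\SP^{n-1}}+a^2d\vartheta^2 .
\]
The Ricci tensor of this warped product is
\[
(n-2)g_{\SP^{n-1}}-a^{-1}\nabla^2a+\tfrac{n-1}2a^2d\vartheta^2,
\]
where $\nabla^2a$ is taken on the sphere. Hence $\mathrm R_g=(n-1)^2$ and
\[
A_g=\frac1{n-2}\Big(\frac{n-3}2g_{\SP^{n-1}}-a^{-1}\nabla^2a\Big).
\]
At the pole $\nabla^2a=-\frac12g_{\SP^{n-1}}$, so $A_g=\frac12g_{\SP^{n-1}}$ there. For a function $u=u(s)$, the eigenvalues of $W[u]$ are
\[
\ddot u+\tfrac12\dot u^2+\alpha(s),\qquad\dot u\cot s-\tfrac12\dot u^2+\beta(s),\qquad\frac{\dot a}a\,\dot u-\tfrac12\dot u^2,
\]
the second with multiplicity $n-2$. Here $\alpha,\beta\to\frac12$ as $s\to0$.

Fix a small $s_0>0$ at which $a,\alpha,\beta>0$ and $\dot a<0$. Let $M=\{|s-s_0|\leq\ell\}$ with $\ell$ small. Put $u=0$ for $s\leq s_0$. For $s\geq s_0$, let $u$ solve
\[
\ddot u+\tfrac12\dot u^2+\alpha=0,\qquad u(s_0)=\dot u(s_0)=0 .
\]
For $s>s_0$ the derivative $\dot u$ is negative and $O(\ell)$, so the last two eigenvalues are positive. Thus $\lambda(W[u])\in\partial\Gamma_n$ on both sides of $s_0$. The function $u$ is $C^{1,1}$, and $\ddot u$ jumps at $s_0$. Let $\varphi=u|_{\partial M}$, and let $\uu$ be the affine function of $s$ with these boundary values. Its slope is negative and $O(\ell)$, so $W[\uu]>0$ on $M$.

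It remains to show that any solution $\tilde u\in C^0(M)\cap C^2(M\setminus\partial M)$ equals $u$. Let $(u',u'')$ be $(u,\tilde u)$ or $(\tilde u,u)$. For $0<\tau<1$, put
\[
u_\tau=\log\big((1-\tau)e^{u'}+\tau e^{\uu}\big).
\]
For $w>0$, the tensor
\[
wW[\log w]=\nabla^2w-\frac{|\nabla w|^2}{2w}g+wA_g
\]
is a concave function of $w$. Hence $W[u_\tau]>0$. At an interior maximum point of $u_\tau-u''$ we would have $W[u'']\geq W[u_\tau]>0$, contrary to $\lambda(W[u''])\in\partial\Gamma_n$. On $\{s=s_0\}$ this argument applies to the one-sided Hessians, because a quadratic form which is nonpositive on a half-space is nonpositive. So $u_\tau\leq u''$. Letting $\tau\to0$ gives $u'\leq u''$, and therefore $\tilde u=u$.
\end{proof}

\begin{proof}[Proof of Example \ref{Ex2}]
Let $s$ be the coordinate on $[-\ell,\ell]$ and $\kappa=\frac{n-2k}{2k}$. For $\phi=\phi(s)$, the eigenvalues of $W[\phi]$ are $\ddot\phi-\frac12(1-\dot\phi^2)$ and, with multiplicity $n-1$, $\frac12(1-\dot\phi^2)$. So
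\begin{equation}\label{radial}
\sigma_k(\lambda(W[\phi]))=2^{1-k}\binom{n-1}{k-1}(1-\dot\phi^2)^{k-1}\big(\ddot\phi+\kappa(1-\dot\phi^2)\big).
\end{equation}
The solution of \cite[Section 4]{DLN} is an even function $u_*(s)$ with $u_*(\pm\ell)=c$ and $\dot u_*(\pm\ell)=\pm1$. In $(-\ell,\ell)$ it satisfies $y:=1-\dot u_*^2>0$ and
\begin{equation}\label{ode}
y^{k-1}(\ddot u_*+\kappa y)=\frac n{2k}e^{-2ku_*},\qquad e^{-nu_*}-e^{(2k-n)u_*}y^k=e^{-nc}.
\end{equation}
Hence $c-\ell\leq u_*\leq c$. Since $e^{-2kc}\geq2$, it follows that
\begin{equation}\label{half}
\kappa y^k\leq\frac n{2k}\leq\frac12\cdot\frac n{2k}e^{-2ku_*}.
\end{equation}
Thus $\ddot u_*\geq y^{k-1}\ddot u_*\geq\frac14e^{-2kc}$. Integrating over $(0,\ell)$ gives $\ell\leq4e^{2kc}\leq\frac1{50k}$. With $K=12k$, we therefore have $4K\ell<1$.

Suppose that $u\in C^2(M_\ell)$ is a subsolution of \eqref{cyl}. On the boundary, the tangential block of $W[u]$ is $\frac12(1-(\partial_ru)^2)$ times the identity. Its trace is $\partial\sigma_2/\partial W_{nn}$, which is positive because $\Gamma_k\subset\Gamma_2$. So $\partial_ru>-1=\partial_ru_*$ on the boundary, and
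\[
q:=\max(u-u_*)>0 .
\]
Since $W[\pm s]=0$ and $\operatorname{tr}W[u]>0$, the functions $u\mp s$ have no interior maximum. This gives $u\leq c+\ell-|s|$, and so $q\leq2\ell$.

Put $\mu=1+Kq$, so that $1<\mu<\frac32$, and define
\[
\phi(s)=c+\mu\big(u_*(s/\mu)-c\big).
\]
The derivative of this expression with respect to $\mu$ is at most $2\ell$ in absolute value. Hence $|\phi-u_*|\leq2\ell Kq<q/2$, and $u-\phi$ attains its maximum at an interior point. Let $s$ be the first coordinate of that point and $s'=s/\mu$. At that point, $W[u]\leq W[\phi]$ and
\[
u\leq u_*(s)+q\leq u_*(s')+\ell Kq+q\leq u_*(s')+2q .
\]
We use the subsolution inequality together with \eqref{radial}, \eqref{ode} and \eqref{half}. With $u_*$ and $y$ evaluated at $s'$, they give
\begin{align*}
\frac n{2k}e^{-2ku_*}e^{-4kq}&\leq y^{k-1}\big(\mu^{-1}\ddot u_*+\kappa y\big)
=\mu^{-1}\frac n{2k}e^{-2ku_*}+(1-\mu^{-1})\kappa y^k\\
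&\leq\frac n{2k}e^{-2ku_*}\Big(1-\frac{Kq}{2\mu}\Big).
\end{align*}
Since $e^{-4kq}\geq1-4kq$ and $q>0$, we conclude that $K\leq8k\mu<12k$. This contradicts the choice of $K$.
\end{proof}

\end{document}
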